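\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Optimality of local regularity conditions]{Optimality of local regularity conditions on initial data for the Navier-Stokes equations with smooth force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local regularity theorems for the three-dimensional Navier-Stokes equations exclude singular points from a region near $t=0$ determined by the initial data. We show that the exponents in these theorems are optimal when a smooth force is allowed. There are data lying in $H^s$ for all $s<1/2$, and forces arbitrarily small in $C^\infty$, for which singular points accumulate at every point of $\R^3\times\{0\}$. The exponents in Theorems C and D of Caffarelli, Kohn and Nirenberg, and in the regular regions of Kang, Miura and Tsai, cannot be improved. The proof moves the forced singularity constructed by OpenAI to arbitrarily small scales while making the force small.
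\end{abstract}

\maketitle

\section{Introduction}
\subsection{Singular points near the initial time}

Consider the Navier-Stokes equations in $\R^3$,
\begin{equation}\label{NS}\tag{\textsc{ns}}
\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=f,\qquad \dv v=0,\qquad v|_{t=0}=v_0 .
\end{equation}
Every finite energy datum has a global weak solution \cite{Leray}. If $v_0\in H^{1/2}$ or $v_0\in L^3$, the solution is smooth for a short time \cite{FK,Kato}. Jia and \v Sver\'ak \cite{JS} raised the local version of this statement, which is formulated in \cite{KMT} as follows.
\begin{enumerate}
\item[(R)] Does $v_0\in L^q(B_2)$ imply that a suitable weak solution is regular in $B_1\times(0,t_1)$ for some $t_1>0$?
\end{enumerate}
The answer is yes for $q>3$ \cite{JS} and for $q=3$ \cite{BP,KMT20}; see \cite{BPo} for local smoothing with a force.

A second group of results concerns the weighted norms $\|v_0\|_{L^{2,\beta}}=\||x|^{\beta/2}v_0\|_{L^2}$. For small times they give regularity in the region
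\begin{equation}\label{region}
t\ge c|x|^{-2\beta}.
\end{equation}
The case $\beta=1$ is Theorem C of Caffarelli, Kohn and Nirenberg \cite{CKN}, and the case $\beta=-1$ with small norm is their Theorem D. Kang, Miura and Tsai extended these results in \cite{KMT21}, and reached all $\beta<-1$ in \cite{KMT}. The theorems are stated for $f=0$, but they persist for smooth forces (Lemma \ref{lem:reg}). One would like to know whether they describe where singularities really occur, or only the reach of the energy method.

OpenAI \cite{OA} recently constructed a solution that blows up under a smooth force; see also Lei and Ren \cite{LR1,LR2,LR3}. This does not by itself settle the matter. To obtain a singularity at time $\la^{-2}$ one has to rescale the solution, and this multiplies the force by $\la^3$. Accordingly, when Cao, Chi and Nie \cite{CCN} insert a rescaled copy into a given flow, the added force is small only in supercritical norms. The small force in \cite[Corollary 1.3]{LR3} is obtained by restarting and rescaling, and is not combined with smallness of the data.

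The purpose of this paper is to produce singularities at arbitrarily small scales with a force that is small in $C^\infty$. Let $H^\infty_\sigma$ be the space of divergence free fields in $H^\infty=\bigcap_mH^m(\R^3)$. By a \emph{smooth force} we mean a function $f\in C^\infty([0,\infty);H^\infty_\sigma)$ that vanishes for large $t$. We measure it by
\[
\|f\|_{(m)}=\max_{0\le i\le m}\ \sup_t\|\partial_t^if(t)\|_{H^m}.
\]

\begin{theorem}\label{thm:main}
Let $a\in H^\infty_\sigma$, $m\ge1$, $0\le s_0<\frac12$ and $\delta>0$, and let $\Phi:(0,1)\to(0,\infty)$ be any function. There exist a divergence free $v_0\in\bigcap_{s<1/2}H^s$ and a smooth force $f$, vanishing to infinite order at $t=0$, with
\[
\|v_0-a\|_{H^{s_0}}+\|f\|_{(m)}<\delta,
\]
and points $(x_k,t_k)$ with $t_k\downarrow0$ that accumulate at every point of $\R^3\times\{0\}$, such that:
\begin{enumerate}
\item[(i)] some suitable solution of \eqref{NS} is singular at every $(x_k,t_k)$;
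\item[(ii)] every Leray-Hopf solution of \eqref{NS} satisfies, for all $k$,
\[
\|v\|_{L^\infty(B_{t_k}(x_k)\times(t_k/2,t_k))}\ge\Phi(t_k).
\]
\end{enumerate}
\end{theorem}

\emph{Comments for Theorem \ref{thm:main}:}
\begin{enumerate}
\item[a)] The datum lies in $L^q$ for all $2\le q<3$. Thus, for smooth forces, (R) fails for every $q<3$, and it fails in all balls at once. It holds for $q\ge3$ by Lemma \ref{lem:reg}.
\item[b)] By (ii), no choice of weak solution restores a smoothing estimate at any rate. We do not claim that every weak solution is singular.
\item[c)] The force is not zero, and we prove nothing about unforced singularities. An unforced blow-up has been announced by Alp\"oge and Buckmaster (see \cite[Section 1.3]{LR3}); it is not used here.
\end{enumerate}

The same construction shows that the exponent in \eqref{region} is optimal.

\begin{theorem}\label{thm:weights}
Let $\beta\in\R$, $m\ge1$ and $\delta>0$. There exist $v_0$ and a smooth force $f$ with
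$\|v_0\|_{L^2}+\|v_0\|_{L^{2,\beta}}+\|f\|_{(m)}<\delta$,
and a suitable solution that is singular at points $(x_k,t_k)$ with $t_k\downarrow0$, where
\[
t_k=|x_k|^{-2\beta+o(1)}\ \ \text{if $\beta\le-1$ or $\beta>0$},\qquad x_k=0\ \ \text{if }-1<\beta\le0 .
\]
\end{theorem}

Since $\sup_{r\le1} r^{-\alpha}\int_{B_r}|v_0|^2\le\|v_0\|^2_{L^{2,-\alpha}}$, this also shows that, for smooth forces, the region $t\ge c|x|^{2\alpha}$ of \cite[Theorem 1.1]{KMT} cannot be replaced by $t\ge c|x|^\gamma$ with any $\gamma>2\alpha$.

For smooth data the solution is unique until it blows up, and we can prescribe where and when this happens.

\begin{theorem}\label{thm:smooth}
Let $a\in H^\infty_\sigma$, $m\ge1$, $0\le s<\frac12$ and $\delta>0$. For all sufficiently small $t_*>0$ and all $x_*\in\R^3$, there are a divergence free $b\in C_c^\infty$ and a smooth force $f$ with $\|b\|_{H^s}+\|f\|_{(m)}<\delta$ such that the solution with datum $a+b$ is smooth on $[0,t_*)$ and singular at $(x_*,t_*)$.
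\end{theorem}

What we use from \cite{OA,LR2} is listed in Theorem \ref{thm:input}. One item there, the polynomial bound (d), is taken from the construction in those papers rather than from their displayed theorems; see Remark \ref{rem:input}. Theorems \ref{thm:main}--\ref{thm:smooth} depend on it. The following version does not.

\begin{theorem}\label{thm:L2}
Without using \textup{(d)}, the conclusions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main} hold for some divergence free $v_0\in L^2$ and some $f\in C([0,\infty);H_\sigma^\infty)$, smooth for $t>0$ and zero for large $t$, with
$\|v_0-a\|_{L^2}+\sup_t\|f(t)\|_{H^m}<\delta$.
\end{theorem}

The proofs start from the fact that the force of \cite{OA} vanishes to infinite order at the singular point. We keep only the last time interval before blow-up, of length $\tau$, and remove the force elsewhere up to an error $O(\tau^N)$. The factor $\la^3$ is then harmless even if $\tau$ is a very small negative power of $\la$, and this is why the exponents are sharp. The obstacle is the pressure. A change made anywhere acts at once on the singular core, where it is multiplied by an unbounded velocity gradient. We cancel this action, to any finite order in space and time, by adding oscillating packets to the initial data; see Lemma \ref{lem:main}.

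The use of oscillations to produce a stress is familiar from convex integration \cite{DS}. Brandolese \cite{Br} used data with several frequencies to prescribe quadratic moments of a flow at several times. The local removal of a background flow appears in \cite{CCN}.

\subsection{Outline of the paper and notation}

Section \ref{sec:pre} recalls weak solutions and the singular solution, and proves some auxiliary lemmas. Section \ref{sec:main} contains the insertion theorem and the proofs of the results above.

We write $\PP$ for the Leray projection and
\[
\cR(u)=\PP\big(\partial_tu-\Delta u+\dv(u\otimes u)\big).
\]
A \emph{smooth solution} on a time interval $I$ is one in $C^\infty(I;H^\infty_\sigma)$. A field \emph{vanishes to order $n$} if all its derivatives of order at most $n$ vanish at the spatial origin. We fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$.

\section{Preliminaries}\label{sec:pre}

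\begin{definition}
Let $v_0\in L^2_\sigma$ and $f\in L^1(0,T;L^2_\sigma)$. A Leray-Hopf solution on $[0,T]$ is a field $v\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$ that solves \eqref{NS} in distributions with $p=R_iR_j(v_iv_j)$ and satisfies the energy inequality on $[0,t]$ for every $t$. It is suitable if
\begin{multline}\label{LEI}
\int|v(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla v|^2\phi\le\int|v_0|^2\phi(0)\\
+\int_0^t\!\!\int|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2p)v\cdot\nabla\phi+2f\cdot v\,\phi
\end{multline}
for every $t$ and every nonnegative $\phi\in C_c^\infty(\R^3\times[0,T])$. A point is regular if $v$ is essentially bounded near it, and singular otherwise.
\end{definition}

Suitable solutions are local energy solutions of finite energy. The next lemma collects standard facts; see \cite{CKN,RRS,Serrin}.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item[(i)] Suitable solutions exist for all $v_0$ and $f$. A smooth solution on $[0,t_1)$ extends by weak continuity to a suitable solution on $[0,t_1]$. A suitable solution on $[0,t_1]$, followed by one starting from $v(t_1)$, is suitable.
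\item[(ii)] If $V$ is a smooth solution on $[0,T]$ with force $g$, and $v$ is a Leray-Hopf solution with force $f$, then
\[
\|v-V\|_{L^\infty L^2\cap L^2H^1}\le C_V\big(\|v(0)-V(0)\|_{L^2}+\|f-g\|_{L^1L^2}\big).
\]
\item[(iii)] Let $V$ be a smooth unforced solution on $[0,T]$, and let $t_1\le T/2$. If $d(t_1)\in H^1_\sigma$ is small, depending on $V$, the unforced strong solution $V+d$ exists on $[t_1,T]$. On $[3T/4,T]$ it satisfies $\|\partial_t^id\|_{H^n}\le C_{V,i,n}\|d(t_1)\|_{H^1}$ for all $i,n$.
\end{enumerate}
\end{lemma}

To pass from one solution to another we use an identity: if $\cR(u)=g$, $\cR(u+d)=0$ and $\vartheta=\vartheta(t)$, then
\begin{equation}\label{merge}
\cR(u+\vartheta d)=(1-\vartheta)g+\vartheta'd+(\vartheta^2-\vartheta)\PP\dv(d\otimes d).
\end{equation}

We now state the singular solution, rescaled so that its support lies in $B_1$.

\begin{theorem}[\cite{OA,LR1,LR2}]\label{thm:input}
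There exist $U,P\in C^\infty(\R^3\times[0,1))$ and $F\in C_c^\infty(\R^3\times\R)$, all supported in a fixed compact subset of $B_1$ in space, which solve \eqref{NS} with force $F$ and have the following properties.
\begin{enumerate}
\item[(a)] $\sup_{t<1}\|U(t)\|_{L^2}<\infty$, and $\|U(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$.
\item[(b)] All space-time derivatives of $F$ vanish at $(0,1)$.
\item[(c)] For every $r>0$, each derivative of $U$ is bounded on $\{|x|\ge r\}\times[0,1)$.
\item[(d)] There are integers $1\le M_1\le M_2\le\cdots$ such that
\[
|\partial_{x,t}^\gamma U(x,t)|\le C_k(|x|+1-t)^{-M_k}\qquad\text{for }|\gamma|\le k .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:input}
The supports, (a) and (b) are in \cite[Theorem 1.1]{LR2}. Property (c) is in \cite[Theorem 3.1(ii) and the proof of Lemma 10.2]{OA}, as recorded in \cite[Section 1]{CIV}. By (a) and (c), $U$ is unbounded in every neighborhood of $(0,1)$.

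Property (d) is the quantitative form of (c). For the axisymmetric background it follows from \cite[Section 1.1, (ii) and (vi)]{LR2}. The correction to the background is built on dyadic bands. On the $k$th band its support lies within a fixed positive power of $2^{-k}$ from $(0,1)$, and its amplitudes and frequencies are bounded by powers of $2^k$; see \cite[Sections 1.3 and 2--5]{LR2}. We take this bound from the construction and do not reprove it. No other feature of $U$ is used.
\end{remark}

The following criterion shows that the positive results quoted in the introduction hold for smooth forces. The weighted estimate in its proof is that of \cite{FL}; see also \cite{BKT}.

\begin{lemma}\label{lem:reg}
There is an absolute constant $\ep_*>0$ such that a global suitable solution is regular at $(x,t)$ whenever
\[
\mathcal E(x,t):=\sqrt t\int\frac{|v_0(y)|^2}{t+|x-y|^2}\,dy\le\ep_*
\qquad\text{and}\qquad t^{9/8}\|f\|_{L^\infty L^4}\le\ep_* .
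\]
\end{lemma}

\begin{proof}
By scaling we may take $(x,t)=(0,1)$. Let $\omega=(1+|y|^2)^{-1}$, $Y=\int|v|^2\omega$ and $D=\int|\nabla v|^2\omega$. Then $|\nabla\omega|\le2\omega^{3/2}$ and $|\Delta\omega|\le6\omega$. Since $\omega^{6/5}$ is an $A_{6/5}$ weight,
\[
\|\omega p\|_{L^{6/5}}+\|\omega|v|^2\|_{L^{6/5}}\le C\|\omega^{1/2}v\|^2_{L^{12/5}}\le CY^{3/4}(Y+D)^{1/4}.
\]
Together with $\|\omega^{1/2}v\|_{L^6}^2\le C(Y+D)$, this bounds the flux term in \eqref{LEI} for $\phi=\omega$ by $CY^{3/4}(Y+D)^{3/4}$. Also $2\int|f||v|\omega\le Y+C\|f\|_{L^4}^2$. Hence
\[
Y(t)+\int_0^tD\le C\ep_*+C\int_0^t(Y+Y^3),\qquad t\le2 .
\]
For small $\ep_*$ the left side is therefore at most $C\ep_*$. It follows that $\iint(|v|^3+|v||p|+|f|^4)$ and $\int(\int|p|\,dy)^{5/4}dt$ are small on $B_1\times(\frac18,\frac98)$. By \cite[Proposition 1]{CKN}, $v$ is bounded on $B_{1/2}\times(\frac78,\frac98)$.
\end{proof}

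If $v_0\in L^2\cap L^3(B_2)$, then $\mathcal E(x,t)\to0$ uniformly on $B_1$ as $t\to0$, which gives (R). Next let $t\le1$, and suppose either that $\beta\le-1$ and $|x|\le1$, or that $\beta>0$ and $|x|\ge1$. Splitting the integral at $|y|=2$ in the first case and at $|y|=|x|/2$ in the second, we find
\[
\mathcal E(x,t)\le C\|v_0\|^2_{L^{2,\beta}}\big(|x|^{-\beta}t^{-1/2}+t^{\theta}\big)+C\sqrt t\,\|v_0\|_{L^2}^2 ,
\]
where $\theta>0$ if $\beta\ne-1$, and $\theta=0$ if $\beta=-1$. This gives \eqref{region} for small times, with smallness of the norm needed only for $\beta=-1$.

We end with two elementary lemmas. For a smooth divergence free field $w$, put
\[
\mathsf A[w](y)=\int_0^1r\,w(ry)\times y\,dr,\qquad w^\rho=w-\curl\big(\chi(\cdot/\rho)\mathsf A[w]\big).
\]
Since $\curl\mathsf A[w]=w$, the field $w^\rho$ is divergence free, vanishes on $B_{\rho/2}$, and equals $w$ outside $B_\rho$.

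\begin{lemma}\label{lem:vanish}
Let $\nu(n)=n+M_{2n}$.
\begin{enumerate}
\item[(i)] If $w$ is divergence free and vanishes to order $n$, then $\|w-w^\rho\|_{C^{n-1}}\le C\rho\|w\|_{C^n(B_1)}$ for $\rho\le1$.
\item[(ii)] If $w$ is smooth and vanishes to order $\nu(n)$, then
\[
\|\partial_t^iU(t)\otimes w\|_{H^n}\le C\|w\|_{C^{\nu(n)}(B_1)}\qquad\text{for all $i\le n$ and $t<1$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ vanishes to order $k$, Taylor's formula gives $|\partial^\gamma w(y)|\le C|y|^{k-|\gamma|}\|w\|_{C^k(B_1)}$ on $B_1$ for $|\gamma|\le k$. For divergence free $w$, the same bound holds for $\mathsf A[w]$ with one more power of $|y|$. Now apply the Leibniz rule, using (d) for part (ii).
\end{proof}

Fix integers $N\ge1$ and $n_1,\dots,n_N\ge0$. For $0\le j<N$, let $\mathsf T_j$ denote the Taylor polynomial of degree $n_{j+1}$ at the origin. Let $\cH_j$ be the space of gradients of harmonic polynomials of degree at most $n_{j+1}+1$, and let $\cH=\prod_{j<N}\cH_j$. With $\Gamma(y)=1/(4\pi|y|)$, define
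\[
\Theta(z,e,\kappa)=\Big(\frac{(-2\kappa^2)^j}{j!}\,\mathsf T_j\nabla(e\cdot\nabla)^2\Gamma(\cdot-z)\Big)_{0\le j<N}\in\cH
\]
for $2<|z|<3$, $|e|=1$ and $\kappa>0$.

\begin{lemma}\label{lem:span}
There are finitely many triples $(z_l,e_l,\kappa_l)$, with distinct points $z_l$, such that the linear map $L\mu=\sum_l\mu_l\Theta(z_l,e_l,\kappa_l)$ is onto $\cH$ and its kernel contains a vector with all entries positive.
\end{lemma}

\begin{proof}
We first show that the vectors $\Theta$ span $\cH$. Suppose that a linear form $(\ell_j)_{j<N}$ annihilates them all. The result of applying it is a polynomial in $\kappa^2$, so each term vanishes separately. Hence the function $h(z)=\ell_j(\mathsf T_j\nabla\Gamma(\cdot-z))$ has zero Hessian for $2<|z|<3$. It is harmonic for $z\neq0$ and decays at infinity, so $h=0$.

Let $Y_{kr}$ be real homogeneous harmonic polynomials of degree $k$, forming an orthonormal basis on the unit sphere. The expansion of $\Gamma(y-z)$ for $|y|<|z|$ gives
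\[
h(z)=\sum_{k=1}^{n_{j+1}+1}\sum_r\ell_j(\nabla Y_{kr})\frac{Y_{kr}(z)}{(2k+1)|z|^{2k+1}} .
\]
By linear independence, $\ell_j=0$.

Now choose a basis of $\cH$ among the $\Theta(z,e,\kappa)$. Complete each $e$ to an orthonormal frame, keeping $z$ and $\kappa$. The three resulting vectors sum to zero, because $\Gamma$ is harmonic. For this family $L$ is onto and $L(1,\dots,1)=0$. Move the points slightly to make them distinct. Then $L$ remains onto, and its kernel contains a vector close to $(1,\dots,1)$.
\end{proof}

\section{Main results}\label{sec:main}

Theorems \ref{thm:main}--\ref{thm:smooth} follow from the next result. It inserts one singular point into a smooth flow and then returns to that flow.

\begin{theorem}\label{thm:insert}
Let $V$ be a smooth unforced solution on $[0,T]$, and let $m\ge1$, $0<\ep<\frac1{20}$ and $\delta>0$. There is $t^\sharp\in(0,T/8)$ with the following property. For all $x_*\in\R^3$ and $t_*\in(0,t^\sharp)$, there are $f\in C_c^\infty((0,T);H^\infty_\sigma)$ and a suitable solution $v$ on $[0,T]$ with force $f$ such that:
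\begin{enumerate}
\item[(i)] $b=v(0)-V(0)$ is smooth and supported in $\{|x-x_*|\le t_*^{1/2-\ep}\}$, with $|b|\le t_*^{-1/2-\ep}$ and $|\nabla b|\le t_*^{-1-\ep}$;
\item[(ii)] $v$ is smooth on $[0,t_*)$ and singular at $(x_*,t_*)$;
\item[(iii)] $v=V$ on $[7T/8,T]$;
\item[(iv)] $\|f\|_{(m)}\le\delta$.
\end{enumerate}
\end{theorem}

By interpolation, (i) implies
\begin{equation}\label{bHs}
\|b\|_{H^s}^2\le Ct_*^{\frac12-s-5\ep},\qquad0\le s\le1 .
\end{equation}

We work in the variables $y=\la(x-x_*)$ and $s=\la^2t\in[0,\tau)$, where $\la\ge1$, $0<\tau<1$ and $\tau\la^{-2}\le T$. \emph{In what follows, constants $C$ never depend on $x_*$, $\la$ or $\tau$.} Let $V_\la(y,s)=\la^{-1}V(x,t)$, with pressure $Q_\la$. Put $\widetilde V=(V_\la)^\rho$ with $\rho=8$, so that $\widetilde V=0$ on $B_4$ and $\widetilde V=V_\la$ outside $B_8$. Then $\cR(\widetilde V)=\PP G$, where
\[
G=\partial_s\widetilde V-\Delta\widetilde V+\dv(\widetilde V\otimes\widetilde V)+\nabla\big((1-\chi(\cdot/8))Q_\la\big)
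\]
is supported in $\{4\le|y|\le8\}$. Each derivative of $\widetilde V$ and of $G$ is bounded by a constant $C$. Given $N\ge1$, define
\[
Z(s)=U(1-\tau+s)+\widetilde V(s),\qquad
H(s)=\sum_{j<N}\frac{(s-\tau)^j}{j!}\,\partial_t^jF(\cdot,1)+G(s).
\]
The two parts of $Z$ have disjoint supports. Hence Taylor's formula for $F$ gives
\begin{equation}\label{ZH}
\|\partial_s^i(\cR(Z)-\PP H)\|_{H^N}\le C\tau^{N-i},\qquad 0\le i\le N .
\end{equation}
Let $Z_j$ and $H_j$ be the Taylor coefficients of $Z$ and $H$ at $s=0$. The $Z_j$ vanish for $1\le|y|\le4$. The $H_j$ are bounded in every $H^k$, and by (b) they vanish to infinite order at $y=0$.

The main step is the following lemma. It gives a correction that removes the force $H$ to order $N$ in time and vanishes to high order at the singular point.

\begin{lemma}\label{lem:main}
Let $n\ge N\ge1$. There are $w_0,\dots,w_N\in H^\infty_\sigma$ that vanish to order $n$ and satisfy $\|w_j\|_{H^{n+2}}\le C$, such that $w_0$ is supported in $\{2<|y|<3\}$ and
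\begin{equation}\label{rec}
(j+1)w_{j+1}=\Delta w_j-\PP g_j,\qquad0\le j<N,
\end{equation}
where
\[
g_j=H_j+\sum_{i+k=j}\dv\big(Z_i\otimes w_k+w_k\otimes Z_i+w_i\otimes w_k\big).
\]
For $N=1$, property \textup{(d)} is not used, and $w_0,w_1$ do not depend on $\tau$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Set $n_N=n$ and $n_j=\nu(n_{j+1}+3)$ for $j<N$. Take $(z_l,e_l,\kappa_l)$ and $L$ from Lemma \ref{lem:span}.

\medskip\noindent\emph{Step 1: the packets.}
Choose smooth functions $\psi_l$, radial about $z_l$, with $\int\psi_l^2=1$ and disjoint supports in $\{2<|y|<3\}$. Choose orthonormal vectors $\xi_l,e_l'$ with $\xi_l\times e_l'=e_l$. For $K\ge1$ and positive weights $\mu_l$, let
\[
W=\sum_l\frac{\sqrt{2\mu_l}}{K\kappa_l}\curl\big(\psi_le_l'\sin(K\kappa_l\xi_l\cdot y)\big),\qquad W_j=\frac{\Delta^jW}{j!}.
\]
The weights range over a fixed compact set, specified in Step 4. Until then, constants are also independent of $K$ and of $\mu$ in this set. We have $|\partial^\gamma W_j|\le CK^{2j+|\gamma|}$. The tensor $\Sigma_j=\sum_{i+k=j}W_i\otimes W_k$ satisfies
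\[
K^{-2j}\Sigma_j=\sum_l\mu_l\frac{(-2\kappa_l^2)^j}{j!}\,\psi_l^2\,e_l\otimes e_l\,\big(1+\cos(2K\kappa_l\xi_l\cdot y)\big)+O(K^{-1})
\]
uniformly. In $B_2$ we have $\PP\dv\Sigma_j=\nabla\sum_{a,b}\partial_a\partial_b\Gamma*(\Sigma_j)_{ab}$. The cosine terms contribute $O(K^{-1})$ to this convolution and its derivatives at the origin, by integration by parts. The other terms are evaluated by the mean value property. Thus
\begin{equation}\label{moments}
\big(K^{-2j}\,\mathsf T_j\PP\dv\Sigma_j\big)_{j<N}=L\mu+O(K^{-1}).
\end{equation}

\medskip\noindent\emph{Step 2: a modified recursion.}
Put $w_0=W$ and define successively
\begin{equation}\label{modrec}
J_j=\mathsf T_j\PP g_j,\qquad(j+1)w_{j+1}=\Delta w_j-\PP g_j+\curl(\chi\mathsf A[J_j]).
\end{equation}
The polynomial $J_j$ is divergence free, so the last term equals $J_j$ near the origin. All $w_j$ belong to $H^\infty_\sigma$, since $\tau>0$.

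By induction, $w_j$ vanishes to order $n_j$. Indeed, if this holds up to $j$, then $\Delta w_j$ and $g_j$ vanish to order $n_j-2\ge n_{j+1}$. The last two terms of \eqref{modrec} cancel to order $n_{j+1}$ by the definition of $J_j$.

Since $\mathsf T_jg_j=0$, the polynomial $J_j$ is also the Taylor polynomial of the gradient $\PP g_j-g_j$. Therefore $J_j\in\cH_j$. Our aim is to choose $K$ and $\mu$ so that all $J_j$ vanish.

\medskip\noindent\emph{Step 3: estimates.}
For $1<R<2$, let
\[
[g]_{k,R}=\sum_{|\gamma|\le k}K^{-|\gamma|}\|\partial^\gamma g\|_{L^2(\R^3)}+\|g\|_{H^k(B_R)} .
\]
For $k\ge2$ and $1<R'<R<2$, we have
\begin{equation}\label{calc}
\begin{gathered}
[\nabla g]_{k-1,R}\le CK[g]_{k,R},\qquad[gh]_{k,R}\le CK^{3/2}[g]_{k,R}[h]_{k,R},\\
[\PP g]_{k,R'}\le C[g]_{k,R},\qquad\|\PP\dv S\|_{H^{k-1}(B_1)}\le C[S]_{k,R}.
\end{gathered}
\end{equation}
The product estimate is the algebra property of $H^k$, applied after a dilation by $K$ for the global part of the norm. The last two estimates hold because $\PP$ is bounded on Sobolev spaces and its kernel is smooth away from the origin.

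Fix $2>R_0>\dots>R_N>1$ and write $r_j=w_j-W_j$. We claim that
\begin{equation}\label{rj}
[r_j]_{n_j+2,R_j}\le CK^{2j-1}.
\end{equation}
This holds for $j=0$, since $r_0=0$. Assume it up to $j<N$. As $Z_i\otimes W_k=0$, we can write $g_j=H_j+\dv(\Sigma_j+S_j)$ with
\[
S_j=\sum_{i+k=j}\Big((Z_i+W_i)\otimes r_k+r_k\otimes(Z_i+W_i)+r_i\otimes r_k\Big).
\]
We estimate $S_j$ in the norm $[\,\cdot\,]_{n_{j+1}+3,R_j}$.
\begin{itemize}
\item The terms containing $U$ are at most $C\sum_{k\le j}\|r_k\|_{C^{n_j}(B_1)}\le CK^{2j-1}$. This follows from Lemma \ref{lem:vanish}(ii), because $r_k$ vanishes to order $n_j=\nu(n_{j+1}+3)$.
\item The terms containing $\widetilde V$ or $W_i$ are at most $CK^{2j-1}$, by the pointwise bounds on these fields, which vanish on $B_2$.
\item The terms $r_i\otimes r_k$ are at most $CK^{3/2}K^{2j-2}$, by \eqref{calc}.
\end{itemize}
Hence
\begin{equation}\label{Sj}
[S_j]_{n_{j+1}+3,R_j}\le CK^{2j-1/2}.
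\end{equation}
In the same norm, $\Sigma_j$ is at most $CK^{2j}$. By \eqref{calc} and the Sobolev embedding,
\[
[\PP g_j]_{n_{j+1}+2,R_{j+1}}+|J_j|\le CK^{2j+1}.
\]
Since $(j+1)r_{j+1}=\Delta r_j-\PP g_j+\curl(\chi\mathsf A[J_j])$, this proves \eqref{rj} for $j+1$.

The last estimate in \eqref{calc} and \eqref{Sj} give $|\mathsf T_j\PP\dv S_j|\le CK^{2j-1/2}$. Moreover $|\mathsf T_j\PP H_j|\le C$. Combining these with \eqref{moments}, we obtain
\begin{equation}\label{J}
\mathcal J(\mu):=(K^{-2j}J_j)_{j<N}=L\mu+(\mathsf T_0\PP H_0,0,\dots,0)+O(K^{-1/2}).
\end{equation}

\medskip\noindent\emph{Step 4: choice of the weights.}
Let $B$ bound $|\mathsf T_0\PP H_0|$ for all $x_*,\la,\tau$, and let $L^{-1}$ be a linear right inverse of $L$. Take a positive vector $\mu^0\in\ker L$ so large that $\mu^0+L^{-1}\theta$ has positive entries for all $\theta\in\cH$ with $|\theta|\le B+1$. These vectors form the compact set of Step 1.

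Fix $K$ so large that the error in \eqref{J} is at most $1$. Then the continuous map
\[
\theta\mapsto\theta-\mathcal J(\mu^0+L^{-1}\theta)
\]
sends the ball $|\theta|\le B+1$ into itself. By Brouwer's theorem it has a fixed point. There all $J_j$ vanish, and \eqref{modrec} becomes \eqref{rec}. Since $K$ does not depend on $x_*,\la,\tau$, the bounds on $w_j$ follow from \eqref{rj}.

If $N=1$, then $S_0=0$, so that $U$ does not enter, and $H_0=F(\cdot,1)+G(0)$ does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:insert}]
Let $\eta=\ep/(2M_1)$ and $M=M_{4m+4}$. Choose $N\ge3m+3$ so that
\begin{equation}\label{chooseN}
\eta\big(N-(m+1)(M+1)\big)\ge\frac{3m+5}2 .
\end{equation}
It is essential that $\eta$ and $M$ are chosen before $N$. Put
\[
\tau=t_*^\eta,\qquad\la=(\tau/t_*)^{1/2},
\]
so that $s=\tau$ corresponds to $t=t_*$. We take $t_*$ small throughout.

\medskip\noindent\emph{Step 1: a singular solution with small force.}
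Apply Lemma \ref{lem:main} with $n=\nu(N+2)+1$, and set $w=\sum_{j\le N}w_js^j$. Then $\cR(Z+w)=\cR(Z)-\PP H+\PP\Psi$, where
\[
\Psi=H+\partial_sw-\Delta w+\dv(Z\otimes w+w\otimes Z+w\otimes w).
\]
By \eqref{rec}, the $s$-derivatives of $\PP\Psi$ of order less than $N$ vanish at $s=0$. By Lemma \ref{lem:vanish}(ii), $\|\partial_s^N\Psi\|_{H^N}\le C$ on the whole interval $[0,\tau)$. Taylor's formula and \eqref{ZH} give $\|\partial_s^i\cR(Z+w)\|_{H^N}\le C\tau^{N-i}$ for $i\le N$.

Now let $\rho=\tau^N$, $\tilde u=Z+w^\rho$ and $\tilde f=\cR(\tilde u)$. The coefficients of $w-w^\rho$ are supported in $B_\rho$ and vanish to order $n$. They are $O(\rho)$ in $C^{\nu(N+2)}$ by Lemma \ref{lem:vanish}(i). Using Lemma \ref{lem:vanish}(ii) once more, we conclude that
\begin{equation}\label{ftilde}
\|\partial_s^i\tilde f\|_{H^N}\le C\tau^{N-i},\qquad0\le i\le N,\quad 0\le s<\tau .
\end{equation}
On $B_{\rho/2}$ we have $\tilde u=U(1-\tau+s)$, so $\tilde u$ is unbounded near $(0,\tau)$. As $w^\rho$ vanishes on this ball, (c) shows that $\tilde f\in C^\infty([0,\tau];H^\infty_\sigma)$. Finally, $w_0^\rho=w_0$, so
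\begin{equation}\label{data}
\tilde u(0)=U(1-\tau)+\widetilde V(0)+w_0 .
\end{equation}

\medskip\noindent\emph{Step 2: removing the force near $s=0$.}
Let $\tilde u+d$ be the smooth unforced solution with datum \eqref{data}. Then $d(0)=0$ and
\begin{equation}\label{deq}
\partial_sd-\Delta d+\PP\dv(\tilde u\otimes d+d\otimes\tilde u+d\otimes d)=-\tilde f .
\end{equation}
Put $k=3m+3$. By (d), $\|\partial_s^i\tilde u\|_{W^{k+1,\infty}}\le C\tau^{-M}$ for $i\le m$ and $s\le\tau/2$. The $H^k$ energy estimate gives
\[
\frac d{ds}\|d\|_{H^k}\le C\big(\tau^{-M}+\|d\|_{H^k}\big)\|d\|_{H^k}+C\tau^N .
\]
Hence $d$ exists on $[0,\sigma]$, where $\sigma=\tau^{M+1}$, and $\|d\|_{H^k}\le C\tau^N$ there. Differentiating \eqref{deq} in $s$, we get by induction
\[
\|\partial_s^id\|_{H^{k-2i}}\le C\tau^{N-i(M+1)},\qquad i\le m .
\]
Let $\vartheta(s)$ be a cutoff at scale $\sigma$, equal to $1$ for $s\le\sigma/2$ and to $0$ for $s\ge\sigma$, and put $u=\tilde u+\vartheta d$. By \eqref{merge} and \eqref{ftilde}, $\cR(u)$ vanishes for $s\le\sigma/2$, and
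\[
\|\cR(u)\|_{(m)}\le C\tau^{N-(m+1)(M+1)}\quad\text{on }[0,\tau].
\]

\medskip\noindent\emph{Step 3: rescaling.}
Let $v(x,t)=\la u(\la(x-x_*),\la^2t)$ and $f=\cR(v)$ for $t<t_*$. Then (ii) holds. Since $\la\le t_*^{-1/2}$, \eqref{chooseN} gives
\[
\|f\|_{(m)}\le C\la^{3m+3}\tau^{N-(m+1)(M+1)}\le Ct_*\quad\text{on }[0,t_*].
\]
By \eqref{data} and (d), $b$ is supported in $\{|x-x_*|\le8t_*^{(1-\eta)/2}\}$, and
\[
|\nabla^jb|\le C\la^{1+j}\tau^{-M_1}\le Ct_*^{-(1+j)/2-\ep/2},\qquad j=0,1 .
\]
This proves (i) for small $t_*$.

\medskip\noindent\emph{Step 4: returning to $V$.}
Extend $f$ by zero to $t<0$, and to $t>t_*$ by Seeley's extension operator \cite{Seeley}. Multiply it by a fixed time cutoff equal to $1$ for $t\le T/8$ and to $0$ for $t\ge T/4$. The result is smooth, and still $\|f\|_{(m)}\le Ct_*$.

Continue $v$ past $t_*$ as a suitable solution. By Lemma \ref{lem:std}(ii), there is $t_1\in(T/4,T/2)$ with
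\[
\|v(t_1)-V(t_1)\|_{H^1}\le C(\|b\|_{L^2}+t_*).
\]
By \eqref{bHs}, the right side tends to zero with $t_*$. Let $V+d_1$ be the strong solution of Lemma \ref{lem:std}(iii) starting from $v(t_1)$. On $[t_1,T]$, redefine $v=V+\vartheta_1d_1$, where $\vartheta_1$ is a fixed cutoff equal to $1$ for $t\le3T/4$ and to $0$ for $t\ge7T/8$. By \eqref{merge}, this adds a smooth force supported in $[3T/4,7T/8]$, with $\|\cdot\|_{(m)}$ norm at most $C(\|b\|_{L^2}+t_*)$. The new $v$ is suitable by Lemma \ref{lem:std}(i), and (iii) and (iv) hold for small $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Apply Theorem \ref{thm:insert} to the local smooth solution with datum $a$, with $5\ep<\frac12-s$, and use \eqref{bHs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v^0$ be a global unforced suitable solution with datum $a$. It is smooth on some interval $[0,T_1]$ with $T_1<1$. Let $(x_k)$ visit each point of a countable dense subset of $\R^3$ infinitely often. Choose $s_k\uparrow\frac12$ with $s_k\ge s_0$, and $\ep_k\in(0,\frac1{20})$ with $5\ep_k<\frac12-s_k$. We also use numbers $\delta_k\le2^{-k-2}\delta$, further restricted below.

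Suppose that $v^{k-1}$ is a global suitable solution with force $f^{k-1}$, which is smooth and unforced on $[0,T_k]$. Apply Theorem \ref{thm:insert} to it on $[0,T_k]$, with parameters $m+k$, $\ep_k$, $\delta_k$ and the point $x_k$. For a small time $t_k$ we obtain a perturbation $b_k$ and a force $h_k$ with
\[
\|b_k\|_{H^{s_k}}\le\delta_k,\qquad\|h_k\|_{(m+k)}\le\delta_k .
\]
Extend the new solution by $v^{k-1}$ for $t\ge T_k$, and call it $v^k$. It is suitable, with datum $v^{k-1}(0)+b_k$ and force $f^k=f^{k-1}+h_k$. Choose $T_{k+1}<t_k/2$ so that $h_k=0$ on $[0,T_{k+1}]$. Then $v^k$ is smooth and unforced on $[0,T_{k+1}]$, and the induction continues.

Put $v_0=a+\sum b_k$ and $f=\sum h_k$. The first series converges in each $H^s$ with $s<\frac12$, and the second in each norm $\|\cdot\|_{(j)}$. Every $h_k$ vanishes near $t=0$, so $f$ vanishes there to infinite order. The required smallness holds by the choice of $\delta_k$.

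Define $v=v^k$ on $[T_{k+1},\infty)$, which is consistent, and $v(0)=v_0$. The $v^k$ obey a uniform energy bound, so $\int_0^{t}\!\int|v^k|^3\le Ct^{1/4}$ for $t\le1$. Hence $v^k\to v$ in $L^3$, and the pressures converge in $L^{3/2}$, on bounded time intervals. Also $v^k(0)\to v_0$ in $L^2$ and $f^k\to f$ in $L^1L^2$. We may therefore pass to the limit in the weak formulation, the energy inequality and \eqref{LEI}. The weak formulation gives weak continuity at $t=0$. Thus $v$ is suitable. It is singular at $(x_k,t_k)$ because $t_k>T_{k+1}$. This proves (i).

For (ii), note that $v^k$ is smooth on $[0,t_k)$ and unbounded as $(x,t)\to(x_k,t_k)$ from earlier times. So there are a ball $B\subset B_{t_k}(x_k)$ and a compact interval $I\subset(t_k/2,t_k)$ of positive length with $|v^k|\ge2\Phi(t_k)$ on $B\times I$. By Lemma \ref{lem:std}(ii), every Leray-Hopf solution $v'$ with data $(v_0,f)$ satisfies
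\[
\sup_{t\in I}\|v'(t)-v^k(t)\|_{L^2}\le C_k\sum_{j>k}\delta_j ,
\]
where $C_k$ depends only on the first $k$ steps. After step $k$ we restrict the later $\delta_j$ so that the right side is at most $\Phi(t_k)|B|^{1/2}$. This imposes finitely many conditions on each $\delta_j$. Then $\|v'(t)\|_{L^2(B)}\ge\Phi(t_k)|B|^{1/2}$ for all $t\in I$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
We repeat the preceding construction with $a=0$; note that $\ep_k\to0$. Since $t^\sharp$ in Theorem \ref{thm:insert} does not depend on $x_*$, we may let $x_k$ depend on $t_k$.

If $\beta\le-1$ or $\beta>0$, choose $x_k$ with $|x_k|^{-\beta}=t_k^{1/2-6\ep_k}$. Then $|x_k|\ge t_k^{1/2-6\ep_k}$. For small $t_k$, it follows that $|x|$ is comparable to $|x_k|$ on the support of $b_k$. By \eqref{bHs},
\[
\|b_k\|^2_{L^{2,\beta}}\le C|x_k|^\beta t_k^{1/2-5\ep_k}=Ct_k^{\ep_k},
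\qquad\text{while}\qquad t_k=|x_k|^{-2\beta/(1-12\ep_k)} .
\]

If $-1<\beta\le0$, take $x_k=0$, and require also $10\ep_k<1+\beta$. Theorem \ref{thm:insert}(i) gives
\[
\|b_k\|^2_{L^{2,\beta}}\le Ct_k^{(1+\beta)/2-5\ep_k}.
\]
In both cases a small $t_k$ makes $\|b_k\|_{L^{2,\beta}}\le\delta_k$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The iteration in the proof of Theorem \ref{thm:main} applies once we have the following variant of Theorem \ref{thm:insert}: for any given $x_*$ and some small $t_*$, (ii) and (iii) hold with $\|b\|_{L^2}+\sup_t\|f\|_{H^m}\le\delta$. We choose $\la$, $\rho$, $\tau$ and $\sigma$ in this order.

Apply Lemma \ref{lem:main} with $N=1$ and $n=m+1$, and set $\tilde u=Z+w_0+sw_1^\rho$. By \eqref{data} and (a), $\|b\|_{L^2}\le C\la^{-1/2}$, which is small for large $\la$. By \eqref{rec} and (c),
\[
\tilde f=\cR(\tilde u)=w_1^\rho-w_1+O(\tau)\quad\text{in }H^m,
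\]
with an implied constant that depends on $\rho$ but not on $\tau$. By Lemma \ref{lem:vanish}(i), $\|\tilde f\|_{H^m}\le C\rho$ once $\tau$ is small.

The solution of \eqref{deq} satisfies $d=-s\tilde f(0)+O(s^2)$ in $H^{m+1}$ as $s\to0$. So for small $\sigma$, \eqref{merge} gives $\|\cR(\tilde u+\vartheta d)\|_{H^m}\le C\rho$. After rescaling, the force is at most $C\la^{m+3}\rho$ in $H^m$, which is small for small $\rho$. Extend it smoothly past $t_*$, and cut it off so quickly that this bound is at most doubled. The rest of Step 4 in the proof of Theorem \ref{thm:insert} is unchanged.
\end{proof}

\end{document}
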